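\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Bc}{\mathcal B}
\newcommand{\DF}{\mathfrak D}
\newcommand{\tb}{\mathbf t}
\newcommand{\Tb}{\mathbf T}
\newcommand{\Pb}{\mathbf P}
\DeclareMathOperator{\im}{Im}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[A short proof of the finite rank theorem]{A short proof of the finite rank theorem for Toeplitz operators on the Fock space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Borichev and Rozenblum proved that a function of admissible growth must vanish if it generates a Toeplitz operator of finite rank on the Fock space. We derive this theorem in a few lines by translating a single nonzero minor of the kernel of the operator. The proof needs no derivatives, Wronskians, convex geometry or induction, and it is the same in every dimension. A small addition to it handles measures and distributions without compact support.
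\end{abstract}
\maketitle

\section{Introduction}

This paper concerns Toeplitz operators of finite rank on the Fock space $\Bc$, the space of entire functions that are square integrable against the Gaussian measure (see \cite{Zhu} for background). The Toeplitz operator $\Tb(F)$ multiplies a function by the \emph{symbol} $F$ and projects the product back onto $\Bc$. The finite rank problem asks for which symbols the range of this operator is finite-dimensional.

For compactly supported measures on $\C$ the answer is due to D.~Luecking \cite{Lue}: the measure must have finite support. He expressed the minors of the moment matrix as integrals over a product of copies of $\C$ and applied the Stone--Weierstrass theorem. The result was then carried over to several variables \cite{Choe}, \cite{RS1}, to compactly supported distributions \cite{AR}, and to very rapidly decaying measures \cite{Roz}. Some restriction at infinity is unavoidable, since a nonzero symbol of fast growth can generate the zero operator; see \cite{BL}.

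For rank one there is a much shorter argument. The kernel of the operator, evaluated at two opposite points, is a Fourier transform and so tends to zero at infinity. If the rank is one, it also has the modulus of an entire function, and Liouville's theorem applies. This argument is presented by W.~Bauer and T.~Le in \cite{BL}. In \cite{BR} it is attributed to C.~Berger and L.~Coburn, who built on an idea of R.~Rochberg.

A.~Borichev and G.~Rozenblum \cite[Theorem 3.1]{BR} settled the case of arbitrary finite rank for functions on $\C$, under a nearly optimal growth condition. They differentiate the Fourier transform repeatedly and form two convex bodies from the derivatives of the functions representing the operator. They express the volumes of these bodies through Wronskians and bound the product of the volumes by Santal\'o's inequality. Liouville's theorem, the Wronskian criterion for linear dependence and an induction on the rank complete the argument. We know of no other proof of their theorem in this generality. G.~Rozenblum and N.~Shirokov \cite{RS2} later deduced from it a version for distributions, by developing weighted estimates for the $\bar\partial$-equation.

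We show that the rank one argument proves the whole theorem when it is applied to a \emph{minor} of the kernel. Take a nonzero minor of the largest possible order, and move its row points by $-z$ and its column points by $z$. Every entry becomes a Fourier transform in $z$, while the minor has the modulus of an entire function that is nonzero at the origin. These two facts are incompatible.

The use of opposite points is taken from the rank one proof, and the idea of applying Liouville's theorem to a product of two determinants is taken from \cite{BR}. Minors depending on a parameter appear, in a different role, in Le's refinement \cite{Le} of Luecking's theorem, and determinants of translates are a classical substitute for Wronskians, going back to Casorati. Our contribution is to translate a maximal minor. This makes all the steps of \cite{BR} listed above unnecessary, except for Liouville's theorem.

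Section 2 fixes the notation, and Section 3 contains the complete proof. Section 4 is a supplement, in which the same minor gives the theorems on measures and distributions.

\section{The Fock space. Symbols and forms}

\subsection{Bounded symbols}
We work in $\C^d$, $d\ge1$; the setting of \cite{BR} is $d=1$. Write $z\cdot w=\sum_j z_jw_j$, let $\lambda$ be Lebesgue measure, and put
\[
\omega(w)=\pi^{-d}e^{-|w|^2},\qquad d\nu=\omega\,d\lambda,\qquad (u,v)=\int u\bar v\,d\nu,
\]
the last notation being used whenever the integral converges absolutely. The Fock space $\Bc$ consists of the entire functions in $L^2(\nu)$, and its reproducing kernels are $\kappa_a(w)=e^{w\cdot\bar a}$, $a\in\C^d$. If $\Pb$ is the orthogonal projection onto $\Bc$ and $F\in L^\infty$, then $\Tb(F)u=\Pb(Fu)$. The sesquilinear form of this operator is
\begin{equation}\label{form}
\tb_F(u,v)=\int F u\bar v\,d\nu .
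\end{equation}

\subsection{Unbounded symbols}
As in \cite{BR}, let $\DF_{1,-}$ be the class of measurable functions $F$ such that $|F(w)|\le C_r e^{|w|^2-r|w|}$ for every $r>0$. The only property of this class that we use is
\begin{equation}\label{moments}
\int e^{r|w|}|F(w)|\,d\nu(w)<\infty\qquad\text{for every } r>0.
\end{equation}
It ensures that \eqref{form} is defined on polynomials and on reproducing kernels. We call
\begin{equation}\label{kernel}
K(a,b)=\tb_F(\kappa_a,\kappa_b)=\int e^{w\cdot\bar a+b\cdot\bar w}F(w)\,d\nu(w)
\end{equation}
the \emph{kernel} of the form.

\subsection{Forms of finite rank}
\begin{definition}[{\cite{BR}}]
The form $\tb_F$ has \emph{finite rank on reproducing kernels} if there are entire functions $\varphi_j,\psi_j\in\DF_{1,-}$, $1\le j\le N$, with $\tb_F(\kappa_a,\kappa_b)=\sum_{j}(\kappa_a,\psi_j)(\varphi_j,\kappa_b)$ for all $a,b$.
\end{definition}

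The functions $f_j(b)=(\varphi_j,\kappa_b)$ and $g_j(a)=(\psi_j,\kappa_a)$ are entire, because \eqref{moments} for $\varphi_j,\psi_j$ allows the exponential series to be integrated term by term. The definition therefore gives
\begin{equation}\label{rank}
K(a,b)=\sum_{j=1}^N\overline{g_j(a)}\,f_j(b),\qquad f_j,\ g_j\ \text{entire}.
\end{equation}
We shall need no bound on the growth of $f_j$ and $g_j$.

\section{The finite rank theorem}

The proof uses Liouville's theorem and two basic facts about the Fourier transform of an integrable function: it determines the function, and it tends to zero at infinity.

\begin{theorem}\label{main}
Let $F\in\DF_{1,-}$. If $\tb_F$ has finite rank on reproducing kernels, or more generally if its kernel has the form \eqref{rank}, then $F=0$ almost everywhere.
\end{theorem}

\begin{proof}
By \eqref{kernel},
\begin{equation}\label{fourier}
K(a-z,b+z)=\int e^{2i\im(z\cdot\bar w)}\;e^{w\cdot\bar a+b\cdot\bar w}F(w)\omega(w)\,d\lambda(w).
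\end{equation}
For fixed $a,b$ this is, up to an invertible real linear change of the variable $z$, the Fourier transform of an integrable function. Hence it tends to $0$ as $|z|\to\infty$.

Suppose that $F\ne0$. Then $K\not\equiv0$, by \eqref{fourier} with $a=b=0$. Take a representation \eqref{rank} with the least possible $N$, so that $N\ge1$. The $f_j$ are linearly independent, and so are the $g_j$, since a linear relation would shorten the sum. In other words, the values of the column $f=(f_1,\dots,f_N)^{\top}$ span $\C^N$, and so do the values of $g=(g_1,\dots,g_N)^{\top}$. We can thus choose points $a_k,b_l$ such that the $N\times N$ matrices
\begin{equation}\label{matrices}
\begin{aligned}
G(z)&=\bigl(g(a_1-z),\dots,g(a_N-z)\bigr),\\
H(z)&=\bigl(f(b_1+z),\dots,f(b_N+z)\bigr)
\end{aligned}
\end{equation}
are invertible at $z=0$. By \eqref{rank}, the entries of $G(z)^*H(z)$ are $K(a_k-z,b_l+z)$, and these tend to $0$. Therefore
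\begin{equation}\label{det}
|\det G(z)\det H(z)|=\bigl|\det\bigl(G(z)^*H(z)\bigr)\bigr|\longrightarrow0,\qquad |z|\to\infty.
\end{equation}
So the entire function $\det G\,\det H$ tends to zero at infinity but is nonzero at the origin. This contradicts Liouville's theorem.
\end{proof}

If $F$ is bounded and $\Tb(F)=\sum_{j=1}^N(\,\cdot\,,g_j)f_j$ with $f_j,g_j\in\Bc$, then \eqref{rank} holds by the reproducing property. This gives the statement for operators.

\begin{corollary}
If $F\in L^\infty(\C^d)$ is nonzero, then $\Tb(F)$ has infinite rank.
\end{corollary}

\begin{remark}
The product rule for determinants, used in \eqref{det}, could also replace Santal\'o's inequality within the proof of \cite{BR}. That proof would still need the derivatives of the Fourier transform and the Wronskian criterion, and it would still be confined to one variable; the case $d>1$ is reached in \cite{BR} through a separate reduction adapted from \cite{BL}. With translates, the nonvanishing of the determinants is just the choice of a basis from a spanning set, and the dimension plays no part.
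\end{remark}

\begin{remark}
It is also enough to assume that the moment matrix $\bigl(\tb_F(w^\alpha,w^\beta)\bigr)_{\alpha,\beta}$ has finite rank. Indeed, the entire functions
\[
h_\alpha(b)=\tb_F(w^\alpha,\kappa_b)=\sum_\beta \tb_F(w^\alpha,w^\beta)\,b^\beta/\beta!
\]
then span a finite-dimensional space. Choose points $b_j$ and a basis $f_j$ of this space with $f_j(b_l)=\delta_{jl}$, so that $h_\alpha=\sum_jh_\alpha(b_j)f_j$. Multiplying by $\bar a^\alpha/\alpha!$ and summing over $\alpha$, we get $K(a,b)=\sum_jK(a,b_j)f_j(b)$, which has the form \eqref{rank}. For the moment matrix, this answers the question left at the end of \cite[Section 2]{BR}. The case where $\omega F$ has Gaussian decay was treated in \cite[Section 3]{RS2}.
\end{remark}

\section{Measures and distributions as symbols}

For a singular symbol the Fourier transform \eqref{fourier} need not decay. It does have polynomial growth, and this is enough.

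We replace $\omega F$ by a distribution $\mu$ on $\C^d=\R^{2d}$ of the form
\begin{equation}\label{distr}
\langle\mu,\phi\rangle=\sum_{|\alpha|\le m}\int D^\alpha\phi\,d\mu_\alpha ,
\end{equation}
where the $D^\alpha$ are real partial derivatives and the $\mu_\alpha$ are complex measures with $\int e^{r|w|}\,d|\mu_\alpha|<\infty$ for all $r$. By the Hahn--Banach and Riesz theorems, this class contains the compactly supported distributions and the distributions with Gaussian decay considered in \cite{RS2}. Such a $\mu$ is tempered, and \eqref{distr} makes sense whenever $\phi$ and its derivatives grow at most exponentially. In particular, we can set $K(a,b)=\langle\mu,\kappa_a\overline{\kappa_b}\rangle$. The next theorem contains the finite support theorems of \cite{Lue} and \cite{RS2}.

\begin{theorem}
If $\mu$ is given by \eqref{distr} and $K$ has the form \eqref{rank}, then the support of $\mu$ is finite. Thus $\mu$ is a finite linear combination of point masses and their derivatives.
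\end{theorem}

\begin{proof}
Let $\mu\ne0$. Its Fourier transform is given by $K(-z,z)$, so $K\not\equiv0$, and we may choose $N,f,g,G,H$ as in \eqref{matrices}. Let $p$ be a holomorphic polynomial. Applying $p(\partial_b)$ to \eqref{rank} and then translating the points, we obtain
\begin{equation}\label{pfourier}
g(a-z)^*\,(p(\partial)f)(b+z)
=\bigl\langle\mu,\ p(\bar w)\,e^{w\cdot\bar a+b\cdot\bar w}\,e^{2i\im(z\cdot\bar w)}\bigr\rangle .
\end{equation}
For fixed $a,b,p$, the right side is $O((1+|z|)^m)$ by \eqref{distr}. Note that the exponent $m$ does not depend on $p$.

Let $H_{p,l}(z)$ be the matrix $H(z)$ with its $l$th column replaced by $(p(\partial)f)(z)$. Each entry of $G^*H_{p,l}$ has the form \eqref{pfourier}, with the polynomial $p$ or $1$. As in \eqref{det}, it follows that the entire function
\[
E_{p,l}=\det G\,\det H_{p,l}
\]
is $O((1+|z|)^{mN})$. It is therefore a polynomial of degree at most $mN$. So the linear map $p\mapsto(E_{p,1},\dots,E_{p,N})$ has finite-dimensional range.

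Fix $s\in\{1,\dots,d\}$. The polynomials in the $s$th variable alone form an infinite-dimensional space, so this map annihilates one of them, $p\ne0$. Near the origin $G$ and $H$ are invertible, and Cramer's rule gives $p(\partial)f=0$ there, hence everywhere. Now \eqref{pfourier} with $a=b=0$ says that the Fourier transform of $p(\bar w_s)\mu$ vanishes. Thus $p(\bar w_s)\mu=0$, and $w_s$ takes only finitely many values on the support of $\mu$. Since this holds for every $s$, the support is finite.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AR} A.~Alexandrov, G.~Rozenblum, \emph{Finite rank Toeplitz operators: some extensions of D.~Luecking's theorem}, J. Funct. Anal. \textbf{256} (2009), 2291--2303.

\bibitem{BL} W.~Bauer, T.~Le, \emph{Algebraic properties and the finite rank problem for Toeplitz operators on the Segal--Bargmann space}, J. Funct. Anal. \textbf{261} (2011), 2617--2640.

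\bibitem{BR} A.~Borichev, G.~Rozenblum, \emph{The finite rank theorem for Toeplitz operators on the Fock space}, J. Geom. Anal. \textbf{25} (2015), 347--356. Cited here from arXiv:1303.2996.

\bibitem{Choe} B.~R.~Choe, \emph{On higher dimensional Luecking's theorem}, J. Math. Soc. Japan \textbf{61} (2009), 213--224.

\bibitem{Le} T.~Le, \emph{A refined Luecking's theorem and finite-rank products of Toeplitz operators}, Complex Anal. Oper. Theory \textbf{4} (2010), 391--399.

\bibitem{Lue} D.~H.~Luecking, \emph{Finite rank Toeplitz operators on the Bergman space}, Proc. Amer. Math. Soc. \textbf{136} (2008), 1717--1723.

\bibitem{Roz} G.~Rozenblum, \emph{Finite rank Bargmann--Toeplitz operators with non-compactly supported symbols}, Bull. Math. Sci. \textbf{2} (2012), 331--341.

\bibitem{RS1} G.~Rozenblum, N.~Shirokov, \emph{Finite rank Bergman--Toeplitz and Bargmann--Toeplitz operators in many dimensions}, Complex Anal. Oper. Theory \textbf{4} (2010), 767--775.

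\bibitem{RS2} G.~Rozenblum, N.~Shirokov, \emph{Some weighted estimates for the $\bar\partial$-equation and a finite rank theorem for Toeplitz operators in the Fock space}, arXiv:1304.5048.

\bibitem{Zhu} K.~Zhu, \emph{Analysis on Fock Spaces}, Graduate Texts in Mathematics \textbf{263}, Springer, New York, 2012.

\end{thebibliography}

\end{document}
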